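\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb,enumerate,mathrsfs}
\usepackage[utf8]{inputenc}

\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\baire}{\NN^{\NN}}
\newcommand{\co}{\mathfrak c}
\newcommand{\de}{\mathfrak d}
\newcommand{\covM}{\mathrm{cov}(\mathcal M)}
\newcommand{\Cf}{C_{\mathrm{fin}}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\sub}{\subseteq}
\newcommand{\B}{\mathscr B}
\newcommand{\F}{\mathscr F}
\newcommand{\G}{\mathscr G}
\newcommand{\I}{\mathscr I}
\newcommand{\U}{\mathscr U}
\newcommand{\V}{\mathscr V}
\newcommand{\W}{\mathscr W}
\newcommand{\bG}{\mathbf G}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{On $C$-spaces, finite covers and Hilgers functions}
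\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Property $C$ extends the covering definition of dimension to infinite-dimensional spaces, and in Hurewicz spaces it can be verified on finite open covers alone. We answer a question of Borst by constructing, in ZFC, a separable metrizable space which satisfies the condition defining property $C$ for all sequences of finite open covers and yet is not a $C$-space.

If $\covM=\co$, such a space can have all its finite powers Menger.
\end{abstract}

\maketitle

\section{Introduction}

Property $C$, defined by Haver \cite{Ha} for metric spaces and by Addis and Gresham \cite{AG} in general, is one of the basic notions of the dimension theory of infinite-dimensional spaces (cf.\ \cite[Section 6.3]{En} and the survey \cite{Fe}).

The covering dimension of a metrizable space is the same whether one tests finite or arbitrary open covers. Borst asked whether this is also true of property $C$, cf.\ \cite{Bo1} and \cite{Ba}. Let us say that a space is a \emph{$\Cf$-space} if it satisfies the definition of a $C$-space for all sequences of \emph{finite} open covers. The question is then whether every $\Cf$-space is a $C$-space or, in the language of selection principles, whether $\mathsf S_c(\mathcal O_{\mathrm{fin}},\mathcal O)$ implies $\mathsf S_c(\mathcal O,\mathcal O)$. For compact spaces this is obvious, and Babinkostova \cite[Theorem 4]{Ba} proved it for metrizable Hurewicz spaces. As far as we know, the general question has remained open.

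We show that the answer is negative. More precisely:
\begin{itemize}
\item We construct in ZFC (cf.\ Theorem \ref{main}) a totally disconnected separable metrizable $\Cf$-space which is not a $C$-space. It has the Haver property in every totally bounded metric generating its topology, but not in every metric generating it.

\item Assuming $\covM=\co$, in particular under CH or Martin's Axiom, we obtain (cf.\ Theorem \ref{menger}) such a space with all finite powers Menger. Thus Babinkostova's theorem cannot be extended in ZFC from Hurewicz to Menger spaces. We do not know whether the assumption $\covM=\co$ can be dropped here.
\end{itemize}

The closest earlier examples are due to E.~Pol and R.~Pol. They showed that the Haver property depends on the metric \cite{PP1} and, under Martin's Axiom, that a Menger normed space can have it in all translation invariant metrics without being a $C$-space \cite{PP2}. For the present problem one has to control all totally bounded metrics at once. The compactum announced by Borst \cite{Bo2} (cf.\ \cite{Ba}) concerns two-element covers. Being compact, it has no bearing on the problem, and we do not use it. In dimension zero, the analogous distinction is the one between Rothberger's properties $C'$ and $C''$, studied by Fremlin and Miller \cite{FM}.

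Our starting point is the method of Marciszewski, Pol and Zakrzewski \cite[Section 5]{MPZ}, which builds on \cite{Hi}, \cite{Mi} and \cite{EP}. There, the graph of a Hilgers function fails to be a $C$-space because all its neighbourhoods are large, while a space containing this graph is a $C$-space because it is concentrated about a subspace which is easy to cover. We let a single graph play both roles. All its neighbourhoods are large in a cohomological sense, and the graph is concentrated about each large open set. Steenrod squares show that disjoint refinements of finite covers can always be chosen with a large union, whereas this is impossible for a certain sequence of infinite covers. Measuring concentration by dimension, rather than by cardinality, allows us to work in ZFC.

\section{Terminology and some auxiliary results}

\subsection{Notation}

All spaces below are separable and metrizable, $I=[0,1]$ and $\NN=\{0,1,\ldots\}$. The empty set counts as zero-dimensional. Every space of cardinality less than $\co$ is zero-dimensional.

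For the cardinals $\covM\le\de\le\co$ we refer to \cite{Bl}. If $\covM=\co$, then no non-empty Polish space without isolated points is covered by fewer than $\co$ nowhere dense sets. Moreover, given fewer than $\co$ functions in $\baire$, there is then $h\in\baire$ exceeding each of them at infinitely many arguments.

\subsection{$C$-spaces and the Haver property}\label{sub-C}

By a \emph{disjoint refinement} of a family $\G$ of open sets we mean a family of pairwise disjoint open sets, each contained in a member of $\G$. It need not cover $\bigcup\G$. A space $X$ is a \emph{$C$-space} if any open covers $\G_0,\G_1,\ldots$ of $X$ have disjoint refinements $\V_0,\V_1,\ldots$ such that $\bigcup_i\V_i$ covers $X$. Restricting this to finite covers $\G_i$ we get the definition of a \emph{$\Cf$-space}. (The ``finite $C$-spaces'' of \cite{Bo1} form a different class: there, finitely many of the families $\V_i$ have to cover $X$.)

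A metric space has the \emph{Haver property} if for any positive $\varepsilon_0,\varepsilon_1,\ldots$ it is covered by $\bigcup_i\V_i$, where $\V_i$ is a disjoint family of open sets of diameter less than $\varepsilon_i$. A totally bounded metric space has finite open covers of arbitrarily small mesh, so it has the Haver property whenever it is a $\Cf$-space.

Let $X$ be a subspace of $(Z,\rho)$ and let $\G$ be a family of open sets in $Z$. We shall use two standard facts.
\begin{enumerate}[{(D}1)]
\item Each disjoint refinement in $X$ of the trace of $\G$ on $X$ is the trace of a disjoint refinement of $\G$ in $Z$.
\item If $X\sub\bigcup\G$ is zero-dimensional, then some disjoint refinement of $\G$ covers $X$.
\end{enumerate}
For (D1), replace each $V$ by $\{z:\rho(z,V)<\rho(z,X\setminus V)\}$, intersected with a member of $\G$ containing $V$. Fact (D2) follows from (D1).

\subsection{Menger and Hurewicz spaces}

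A space $X$ is \emph{Menger} if from any open covers $\G_0,\G_1,\ldots$ of $X$ one can select finite families $\F_k\sub\G_k$ so that each point lies in some $\bigcup\F_k$. It is \emph{Hurewicz} if the selection can be made so that each point lies in $\bigcup\F_k$ for all but finitely many $k$.

\subsection{Cohomology and Steenrod squares}

For a compact pair $(K,L)$, we denote by $H^*(K,L)$ its \v Cech cohomology with coefficients in $\mathbb Z_2$. If a map $K'\to K$ is clear from the context (it will be an inclusion or a projection), $y|K'$ stands for the pullback of $y\in H^*(K)$.

Besides exactness and homotopy invariance, we need the following facts. The first one is the strong excision property, cf.\ \cite[Chapter X]{ES}. The remaining ones are classical for compact polyhedra, cf.\ \cite{Sp} and \cite{SE}, and extend to compacta by the continuity of \v Cech cohomology.
\begin{enumerate}[{(H}1)]
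\item A map of compact pairs $(K',L')\to(K,L)$ which takes $K'\setminus L'$ homeomorphically onto $K\setminus L$ induces an isomorphism in cohomology.
\item If $K$ is compact and $(T,T')$ is a compact polyhedral pair, then the cross product $H^*(K)\otimes H^*(T,T')\to H^*(K\times T,K\times T')$ is an isomorphism.
\item If a compactum $K$ is the union of closed sets $F_0,\ldots,F_n$, and $y_i\in H^*(K)$ satisfy $y_i|F_i=0$, then $y_0\cdots y_n=0$.
\item The Steenrod squares $\Sq^k:H^n(K,L)\to H^{n+k}(K,L)$ are natural homomorphisms satisfying the Cartan formula for cup and cross products. For $y$ of degree $n$ we have $\Sq^0y=y$, $\Sq^ny=y^2$ and $\Sq^ky=0$ for $k>n$.
\end{enumerate}

If $T$ is a $q$-simplex, then by (H2) each element of $H^n(K\times T,K\times\partial T)$ has the form $y\times e$, where $y\in H^{n-q}(K)$ and $e$ generates $H^q(T,\partial T)$. Since $\Sq^k(y\times e)=\Sq^ky\times e$, we get
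\begin{equation}\label{susp}
\Sq^k=0\ \mbox{ on }\ H^n(K\times T,K\times\partial T),\ \mbox{ whenever } k>n-q.
\end{equation}
Next, if $u\in H^d(K)$, $v\in H^n(K)$, and $s>d$ is a power of $2$, then
\begin{equation}\label{square}
\Sq^{sn}(uv^s)=uv^{2s}.
\end{equation}
Indeed, $\sum_j\Sq^j(v^s)=(\sum_i\Sq^iv)^s=\sum_i(\Sq^iv)^s$, so $\Sq^j(v^s)=0$ unless $s$ divides $j$. Hence, in the Cartan sum $\sum_{i\le d}\Sq^iu\cdot\Sq^{sn-i}(v^s)$, only the term with $i=0$ can be non-zero.

Now let $K_1,\ldots,K_m$ be closed subsets of a compactum $K$ whose interiors cover $K$. For a non-empty $\sigma\sub\{1,\ldots,m\}$ we put
\[
K_\sigma=\bigcap_{l\in\sigma}K_l,\qquad
\Delta_\sigma=\Big\{t\in I^m:\sum_lt_l=1,\ t_l=0\mbox{ for }l\notin\sigma\Big\},
\]
and we consider the compact sets
\begin{equation}\label{Eq}
E_q=\bigcup\{K_\sigma\times\Delta_\sigma:1\le|\sigma|\le q+1\}\sub K\times I^m,\qquad q\in\NN.
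\end{equation}
This is the filtration associated with a cover by Segal \cite{Se}. The use of \eqref{susp} to detect nilpotent classes is familiar from the theory of unstable modules, cf.\ \cite{Sc}. What matters in the next lemma is that $v$ is raised to a power while $u$ is not.

\begin{lemma}\label{blowup}
Let $u\in H^d(K)$, $v\in H^n(K)$, and let $r>d$ be a power of $2$. If $uv^{2^mr}\ne0$, then $uv^r|E_d\ne0$.
\end{lemma}

\begin{proof}
Assuming that $uv^r|E_d=0$, we shall show by induction on $j$ that
\begin{equation}\label{ind}
uv^{2^jr}|E_{d+j}=0.
\end{equation}
Suppose that \eqref{ind} holds for $j$, and put $s=2^jr$, $q=d+j+1$. By exactness, $uv^s|E_q$ is the image of some $y\in H^{d+sn}(E_q,E_{q-1})$. By (H1), the inclusions induce an isomorphism
\[
H^*(E_q,E_{q-1})\cong\bigoplus_{|\sigma|=q+1}H^*(K_\sigma\times\Delta_\sigma,K_\sigma\times\partial\Delta_\sigma),
\]
the sum being zero if $q\ge m$. Since $q>d$, \eqref{susp} gives $\Sq^{sn}y=0$. Therefore $uv^{2s}|E_q=0$, cf.\ \eqref{square}, which is \eqref{ind} for $j+1$.

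Let $\lambda_1,\ldots,\lambda_m$ be a partition of unity on $K$ with $\lambda_l$ vanishing outside $K_l$. Then $x\mapsto(x,(\lambda_1(x),\ldots,\lambda_m(x)))$ is a section of the projection $E_{d+m}\to K$. So \eqref{ind} for $j=m$ yields $uv^{2^mr}=0$.
\end{proof}

\subsection{Hilgers functions}\label{sub-H}

In the construction of Hilgers \cite{Hi}, one lists the open subsets of a product, reserves an argument for each of them, and chooses the value at that argument so that the graph leaves the set, if this can be done. Each neighbourhood of the graph then contains a whole fibre, cf.\ \cite[subsection 2.6 and Lemma 5.3]{MPZ}. We need a variant in which the argument is chosen together with the value. This leaves room for a second requirement, condition (b) of Proposition \ref{hilgers}, which replaces the concentration used in \cite[Proposition 5.5]{MPZ}.

In this subsection $\pi$ is a continuous map from a Polish space $Z$ to $\baire$, and $\I$ is a family of closed subsets of $Z$ such that
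\begin{enumerate}[{(I}1)]
\item $Z\notin\I$, and all fibres of $\pi$ belong to $\I$;
\item each closed set covered by countably many members of $\I$ belongs to $\I$.
\end{enumerate}

\begin{lemma}\label{kernel}
Each closed set $A\notin\I$ contains a non-empty closed set $A^*$ without isolated points such that $L\cap A^*$ is nowhere dense in $A^*$ for every $L\in\I$.
\end{lemma}

\begin{proof}
Let $A^*$ be obtained by removing from $A$ all open sets $O$ such that $A\cap O$ is covered by countably many members of $\I$. By the Lindel\"of property, $A\setminus A^*$ is covered by countably many members of $\I$, so $A^*\ne\emptyset$, cf.\ (I2). If $O$ is open and $O\cap A^*\sub L\in\I$, then $O$ is one of the removed sets, and $O\cap A^*=\emptyset$. Finally, $A^*$ has no isolated points, as each point lies in a fibre of $\pi$.
\end{proof}

\begin{proposition}\label{hilgers}
There is a set $X\sub Z$ on which $\pi$ is injective, such that
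\begin{enumerate}[(a)]
\item $X$ meets every closed set $A\notin\I$;
\item for every $L\in\I$, the set $X\cap L$ is the union of two zero-dimensional sets.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\{L_\alpha:\alpha<\co\}$ list $\I$ and let $\{A_\alpha:\alpha<\co\}$ list the closed sets outside $\I$, repetitions being allowed. Fix a metric $\rho$ on $Z$ and a countable dense set $D\sub Z$, and write $S(e,s)=\{z\in Z:\rho(z,e)=s\}$. We pick reals $c_\alpha$, $\alpha<\co$, from distinct cosets of $\QQ$ and put
\[
\Sigma_\alpha=\bigcup\{S(e,s):e\in D,\ s\in c_\alpha+\QQ\}.
\]
The balls with centres in $D$ and radii in $c_\alpha+\QQ$ form a base of $Z$, and their boundaries lie in $\Sigma_\alpha$. Hence
\begin{equation}\label{sigma}
Z\setminus\Sigma_\alpha\mbox{ is zero-dimensional.}
\end{equation}

We claim that each closed set $A\notin\I$ contains a Cantor set $C(A)$ such that
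\begin{equation}\label{cantor}
\pi\mbox{ is injective on }C(A),\mbox{ and }|C(A)\cap L_\beta\cap\Sigma_\beta|\le\aleph_0\mbox{ for all }\beta<\co.
\end{equation}
Let $A^*$ be given by Lemma \ref{kernel}. Let $T$ be the set of all $s$ such that, for some $e\in D$, the set $S(e,s)\cap A^*$ has non-empty interior in $A^*$. Distinct spheres with a common centre are disjoint, so $T$ is countable, and so is
\[
\Gamma=\{\beta<\co:(c_\beta+\QQ)\cap T\ne\emptyset\}.
\]
Thus $B=A^*\cap\bigcup_{\beta\in\Gamma}L_\beta$ is meager in $A^*$. Let $R$ consist of the pairs $(x,y)\in A^*\times A^*$ such that $\pi(x)=\pi(y)$, or $\rho(x,e)=\rho(y,e)\notin T$ for some $e\in D$. The set $R$ is Borel and its vertical sections are meager in $A^*$. By the Kuratowski--Ulam theorem \cite[Theorem 8.41]{Ke}, the set
\[
R'=R\cup(B\times A^*)\cup(A^*\times B)
\]
is meager in $A^*\times A^*$. Mycielski's theorem \cite[Theorem 19.1]{Ke} now provides a Cantor set $C(A)\sub A^*$ such that $(x,y)\notin R'$ for any distinct $x,y\in C(A)$. Then $\pi$ is injective on $C(A)$. If $\beta\in\Gamma$, then $C(A)$ misses $L_\beta$. If $\beta\notin\Gamma$, then each of the countably many spheres forming $\Sigma_\beta$ contains at most one point of $C(A)$. This gives \eqref{cantor}.

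We choose inductively, for $\alpha<\co$,
\[
x_\alpha\in C(A_\alpha)\setminus\bigcup_{\beta<\alpha}\big((L_\beta\cap\Sigma_\beta)\cup\pi^{-1}(\pi(x_\beta))\big).
\]
By \eqref{cantor}, at most $|\alpha|\cdot\aleph_0<\co$ points of $C(A_\alpha)$ are excluded, so the choice is possible. The set $X=\{x_\alpha:\alpha<\co\}$ satisfies (a), and $\pi$ is injective on it. Moreover,
\[
X\cap L_\beta\sub(Z\setminus\Sigma_\beta)\cup\{x_\alpha:\alpha\le\beta\},
\]
and both sets on the right are zero-dimensional, cf.\ \eqref{sigma}.
\end{proof}

\section{Property $C$ cannot be verified on finite covers}\label{sec-main}

The theorem below answers Borst's question. It requires no additional set-theoretic assumptions.

\begin{theorem}\label{main}
There are a set $S\sub\baire$ and a function $f:S\to I^\NN$ whose graph $X$ is a $\Cf$-space but not a $C$-space.

Moreover, $X$ has the Haver property in every totally bounded metric generating its topology, and fails it in some other metric generating its topology.
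\end{theorem}

We first describe a Polish space $Z$ which will contain $X$. For $n\ge1$ let $Y_n=\RP^n\times I$, where $\RP^n$ is the real projective $n$-space. Let $Y$ be the topological sum of the spaces $Y_n$, and let
\[
Z=Y^\NN.
\]
We define $\pi:Z\to\baire$ by letting $\pi(z)(i)=n$ if $z_i\in Y_n$. Embedding each $Y_n$ in the Hilbert cube, we can identify $Z$ with a subspace of $\baire\times I^\NN$ so that $\pi$ becomes the first projection. For $G\sub Y^N$ we write
\[
[G]=\{z\in Z:(z_0,\ldots,z_{N-1})\in G\}.
\]

Let $w$ be the cohomology class of degree $1$ which, on each $Y_n$, is the generator of $H^1(Y_n)$. Recall that $w^r|Y_n\ne0$ for $r\le n$. For a compact set $K\sub Y^N$ and $i<N$, we denote by $w_i\in H^1(K)$ the pullback of $w$ under the projection onto the $i$th factor. For $a=(a_0,\ldots,a_{N-1})$ we put $w^a=w_0^{a_0}\cdots w_{N-1}^{a_{N-1}}$.

Let $\U$ be the open cover of $Y$ by the contractible sets
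\[
\{[x_0:\ldots:x_n]\in\RP^n:x_l\ne0\}\times I,\qquad n\ge1,\ 0\le l\le n,
\]
and let $\U_i$ be the open cover of $Z$ by their preimages under the projection onto the $i$th factor. The covers $\U_i$ will witness that $X$ is not a $C$-space.

For each $N\ge1$ we fix a countable family $\B_N$ of open subsets of $Y^N$ with compact closures, such that for every compact $K$ and open $G$ with $K\sub G\sub Y^N$, there is $U\in\B_N$ with $K\sub U\sub\overline U\sub G$.

A \emph{frame} of length $N$ is a pair $p=(U,a)$, where $U\in\B_N$, $a$ is a sequence of $N$ positive integers, and $w^a|K\ne0$ for some compact $K\sub U$. Frames exist, and there are countably many of them. Let $p=(U,a)$ be a frame of length $N$, let $r\ge1$ and $M>N$.
\begin{itemize}
\item A frame $(U',a')$ of length $M$ is an \emph{$r$-extension} of $p$ if $\overline{U'}\sub U\times Y^{M-N}$ and $a'=(a_0,\ldots,a_{N-1},r,\ldots,r)$.
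\item A compact set $K\sub Y^M$ is \emph{$(p,r)$-essential} if $K\sub U\times Y^{M-N}$ and $w^a(w_N\cdots w_{M-1})^r|K\ne0$.
\end{itemize}
An $r$-extension of an $r$-extension of $p$ is again an $r$-extension of $p$, and a $(p,r)$-essential set is $(p,r')$-essential for $1\le r'\le r$. The following observations are immediate from the definitions and (H2).
\begin{enumerate}[{(E}1)]
\item If $(U',a')$ is an $r$-extension of $p$, then $U'$ contains a $(p,r)$-essential set.
\item If $K\sub Y^M$ is $(p,r)$-essential and $G\supseteq K$ is open in $Y^M$, then $p$ has an $r$-extension $(U',a')$ with $U'\sub G$.
\item Let $n\ge r$. If $K$ is $(p,r)$-essential, or $K\sub U$ is compact and $w^a|K\ne0$, then $K\times Y_n$ is $(p,r)$-essential.
\end{enumerate}

We shall call an open set $O\sub Z$ \emph{thick} if, for every frame $p$ and every $r\ge1$, there is an $r$-extension $(U',a')$ of $p$ with $[U']\sub O$. A closed set is \emph{thin} if its complement is thick.

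\medskip

The proof of the theorem rests on three lemmas about these notions. The first one is a compactness argument.

\begin{lemma}\label{compactness}
Let $\W$ be a family of open subsets of $Z$ with thick union, let $p$ be a frame and $r\ge1$. There are $W_1,\ldots,W_m\in\W$ with the following property: for every sufficiently large $M$, some $(p,r)$-essential set $K\sub Y^M$ is covered by open sets $G_1,\ldots,G_m\sub Y^M$ with $[G_l]\sub W_l$. If $\W$ is finite, one can take for $W_1,\ldots,W_m$ all its members.

In particular, $p$ has an $r$-extension $(U',a')$ with $[U']\sub W_1\cup\ldots\cup W_m$.
\end{lemma}

\begin{proof}
By (E1), there is a $(p,r)$-essential set $K'\sub Y^{N'}$ with $[K']\sub\bigcup\W$. The compact set $K'\times Y_r\times Y_r\times\ldots$ is covered by finitely many sets $[G]$, where $G$ is open in a finite power of $Y$ and $[G]$ lies in a member of $\W$. Let $W_1,\ldots,W_m\in\W$ include all the members involved, and let $M>N'$ exceed the exponents of these finite powers. We put $K=K'\times Y_r^{M-N'}$, and we let $G_l$ be the largest open subset of $Y^M$ with $[G_l]\sub W_l$. These sets cover $K$, and $K$ is $(p,r)$-essential by (E3). The last assertion follows from (E2).
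\end{proof}

\begin{lemma}\label{thin}
\begin{enumerate}[(i)]
\item The family $\I$ of thin sets satisfies conditions {\rm(I1)} and {\rm(I2)} of subsection \ref{sub-H}.
\item If $\V_i$ is a disjoint refinement of $\U_i$ for $i\in\NN$, then $\bigcup_i\bigcup\V_i$ is not thick.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The empty set is not thick, so $Z\notin\I$. Let $t\in\baire$, let $p$ be a frame of length $N$ and $r\ge1$. We choose $n\ge r$ with $n\ne t(N)$. By (E3) and (E2), $p$ has an $r$-extension $(U',a')$ with $U'\sub Y^N\times Y_n$, and then $[U']$ misses $\pi^{-1}(t)$. This proves (I1).

To check (I2), let a closed set $A$ be covered by thin sets $L_1,L_2,\ldots$, and let a frame $p$ and $r\ge1$ be given. Starting from $p_0=p$, we choose $r$-extensions $p_k=(U_k,a^k)$ of $p_{k-1}$ with $[U_k]\cap L_k=\emptyset$, $k\ge1$. Each $p_k$ is an $r$-extension of $p$, so it is enough to show that $[U_k]\cap A=\emptyset$ for some $k\ge1$.

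Otherwise, we pick $z^k\in[U_k]\cap A$. The lengths of $p_k$ tend to infinity and the sets $\overline{U_k}$ are compact. Hence, for each $i$, the $i$th coordinates of the points $z^k$ stay in a compact subset of $Y$, and a subsequence of $(z^k)$ converges to some $z\in A$. For every $k\ge1$ we have $z\in[\overline{U_{k+1}}]\sub[U_k]$, and therefore $z\notin L_k$. This is a contradiction.

\smallskip

(ii) Suppose that the union is thick. We apply Lemma \ref{compactness} to $\W=\bigcup_i\V_i$, any frame $p$ and $r=1$, taking $M$ so large that $W_1,\ldots,W_m\in\bigcup_{i<M}\V_i$. We get a compact set $K\sub Y^M$ with
\begin{equation}\label{nonzero}
w_0\cdots w_{M-1}|K\ne0\quad\mbox{and}\quad[K]\sub\bigcup_{i<M}\bigcup\V_i.
\end{equation}
Let us identify $K$ with a subset of $[K]$ by fixing the coordinates $i\ge M$. Then $K$ is the union of closed sets $F_i\sub\bigcup\V_i$, $i<M$. Each $F_i$ splits into finitely many disjoint compact pieces, and the $i$th projection maps each piece into a contractible member of $\U$. Hence $w_i|F_i=0$, and (H3) contradicts \eqref{nonzero}.
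\end{proof}

The last lemma shows that finite families behave in the opposite way to the covers $\U_i$.

\begin{lemma}\label{finite}
Let $\W_0,\W_1,\ldots$ be finite families of open subsets of $Z$, each with thick union. Then there are disjoint refinements $\V_i$ of $\W_i$ such that $\bigcup_i\bigcup\V_i$ is thick.
\end{lemma}

\begin{proof}
Let us fix a frame $p=(U,a)$ of length $N$ and $r\ge1$, and put $d=a_0+\ldots+a_{N-1}$. We shall first show that, for any finite family $\W=\{W_1,\ldots,W_m\}$ of open sets with thick union,
\begin{equation}\label{step}
\begin{aligned}
&p\mbox{ has an $r$-extension $(U',a')$ such that $[U']$ is covered}\\
&\mbox{by the union of $d+1$ disjoint refinements of }\W.
\end{aligned}
\end{equation}
Note that $d$ does not depend on $\W$.

Let $s$ be a power of $2$ greater than $r$ and $d$. Lemma \ref{compactness}, applied with $2^ms$ in place of $r$, gives a $(p,2^ms)$-essential set $K\sub Y^M$ and open sets $G_1,\ldots,G_m\sub Y^M$ covering $K$, with $[G_l]\sub W_l$. We choose compact sets $K_l\sub K\cap G_l$ whose interiors in $K$ cover $K$, and we let $E_d\sub K\times I^m$ be defined by \eqref{Eq}. Put
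\[
u=w^a\in H^d(K),\qquad v=w_N\cdots w_{M-1}\in H^{M-N}(K).
\]
Since $uv^{2^ms}\ne0$, Lemma \ref{blowup} yields $uv^s|E_d\ne0$. Consequently,
\begin{equation}\label{Ed}
uv^r|E_d\ne0.
\end{equation}

We now place $E_d$ in $Y^{M+m}$, using the intervals in the next $m$ factors. Let us write the points of $Y^M\times Y_r^m$ as $(x,y,t)$, where $x\in Y^M$, $y\in(\RP^r)^m$ and $t\in I^m$. The set $Y^M\times Y_r^m$ is open in $Y^{M+m}$. Let
\[
L=\{(x,y,t):(x,t)\in E_d,\ y\in(\RP^r)^m\}.
\]
By \eqref{Ed} and (H2), $u(w_N\cdots w_{M+m-1})^r|L\ne0$, so $L$ is $(p,r)$-essential. For $\sigma\sub\{1,\ldots,m\}$ with $1\le|\sigma|\le d+1$ we consider the open set
\[
V_\sigma=\{(x,y,t):x\in G_{\min\sigma},\mbox{ and }t_l>t_{l'}\mbox{ whenever }l\in\sigma,\ l'\notin\sigma\}.
\]
Then $[V_\sigma]\sub W_{\min\sigma}$. If $\sigma\ne\tau$ and $|\sigma|=|\tau|$, then $V_\sigma\cap V_\tau=\emptyset$, as one sees by taking $l\in\sigma\setminus\tau$ and $l'\in\tau\setminus\sigma$. Thus the families
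\[
\{[V_\sigma]:|\sigma|=j\},\qquad j=1,\ldots,d+1,
\]
are disjoint refinements of $\W$. If $(x,y,t)\in L$ and $\sigma=\{l:t_l>0\}$, then $1\le|\sigma|\le d+1$ and $x\in K_\sigma$, so $(x,y,t)\in V_\sigma$. Hence the sets $V_\sigma$ cover $L$, and \eqref{step} follows from (E2).

\smallskip

There are countably many pairs $(p,r)$, so we can assign to them pairwise disjoint sets $J(p,r)\sub\NN$, where $J(p,r)$ has $d+1$ elements for the number $d$ determined by $p$. Given $(p,r)$, let $\W$ consist of all intersections $\bigcap_{i\in J(p,r)}W_i$ with $W_i\in\W_i$. This family is finite and its union is thick, by Lemma \ref{thin}(i). A disjoint refinement of $\W$ is a disjoint refinement of each $\W_i$, $i\in J(p,r)$, so we may take the $d+1$ families given by \eqref{step} as $\V_i$, $i\in J(p,r)$. For the indices outside all the sets $J(p,r)$ we let $\V_i=\emptyset$. By \eqref{step}, $\bigcup_i\bigcup\V_i$ is thick.
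\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{thin}(i), Proposition \ref{hilgers} applies to $Z$, $\pi$ and the family of thin sets. Let $X\sub Z$ be the resulting set. Since $\pi$ is injective on $X$, it is the graph of a function from $S=\pi(X)$ to $I^\NN$. In particular, $X$ is totally disconnected. Conditions (a) and (b) of the proposition say that
\begin{equation}\label{Xa}
\mbox{every open set in $Z$ containing $X$ is thick,}
\end{equation}
\begin{equation}\label{Xb}
\mbox{if $O$ is thick, then $X\setminus O$ is the union of two zero-dimensional sets.}
\end{equation}

To see that $X$ is a $\Cf$-space, let $\W_0,\W_1,\ldots$ be finite families of open subsets of $Z$, each covering $X$. By \eqref{Xa} and Lemma \ref{finite}, the families $\W_i$, $i\ge2$, have disjoint refinements $\V_i$ such that $O=\bigcup_{i\ge2}\bigcup\V_i$ is thick. By \eqref{Xb} and (D2), there are disjoint refinements $\V_0$ of $\W_0$ and $\V_1$ of $\W_1$ which together cover $X\setminus O$. The traces of $\V_0,\V_1,\ldots$ on $X$ are as required.

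On the other hand, (D1), \eqref{Xa} and Lemma \ref{thin}(ii) show that
\begin{equation}\label{notC}
\mbox{no disjoint refinements of the traces of $\U_0,\U_1,\ldots$ together cover $X$.}
\end{equation}
So $X$ is not a $C$-space.

\smallskip

The assertion about totally bounded metrics holds for every $\Cf$-space, cf.\ subsection \ref{sub-C}. For the remaining one, we choose on each compactum $Y_n$ a metric such that every set of diameter less than $1$ lies in a member of $\U$. Truncating these metrics at $1$, and setting the distance between points of distinct $Y_n$ equal to $1$, we obtain a metric $\rho_Y$ on $Y$. In the metric $\sum_i2^{-i}\rho_Y(z_i,z'_i)$ on $Z$, every set of diameter less than $2^{-i}$ lies in a member of $\U_i$. By \eqref{notC}, $X$ fails the Haver property in this metric, for $\varepsilon_i=2^{-i}$.
\end{proof}

\section{The Menger property in place of the Hurewicz property}

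By \cite[Theorem 4]{Ba}, a space as in Theorem \ref{main} is never Hurewicz. The next result shows that, consistently, it can be Menger in a strong sense. Compare \cite{PP2}, where an analogous phenomenon is exhibited for the Haver property.

\begin{theorem}\label{menger}
Assuming $\covM=\co$, there is a $\Cf$-space $X$ which is not a $C$-space, such that $X^n$ is Menger for $n=1,2,\ldots$.
\end{theorem}

We keep the notation of Section \ref{sec-main}, and we list all pairs $(p,r)$, where $p$ is a frame and $r\ge1$, as $(p_0,r_0),(p_1,r_1),\ldots$.

An \emph{array} on $Z^n$ is a double sequence $\bG=(G_{k,m})_{k,m\in\NN}$ of open subsets of $Z^n$ with $G_{k,m}\sub G_{k,m+1}$. Its \emph{domain} is $D(\bG)=\bigcap_k\bigcup_mG_{k,m}$. We allow $n=0$, the space $Z^0$ being a singleton.

With an array $\bG$ on $Z^{n+1}$ we associate an array $\bG'$ on $Z^n$ as follows. The set $G'_{k,m}$ is the union of all open sets $V\sub Z^n$ such that, for every $j\le k$, the frame $p_j$ has an $r_j$-extension $(U,a)$ with $V\times[U]\sub G_{k,m}$. For $h\in\baire$, $y\in Z^n$ and $i\in\NN$ we also define the open set
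\[
O(\bG,h,y,i)=\Big\{z\in Z:(y,z)\in\bigcup_{k\ge i}G_{k,h(k)}\Big\}.
\]

\begin{lemma}\label{arrays}
Let $\bG$ be an array on $Z^{n+1}$.
\begin{enumerate}[(i)]
\item If $X\sub Z$ satisfies \eqref{Xa} and $X^{n+1}\sub D(\bG)$, then $X^n\sub D(\bG')$.
\item If $y\in G'_{k,h(k)}$ for infinitely many $k$, then $O(\bG,h,y,i)$ is thick for every $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $y\in X^n$ and $k\in\NN$. Let $\W$ be the family of all open sets $W\sub Z$ such that $V\times W\sub G_{k,m}$ for some $m$ and some open neighbourhood $V$ of $y$. This family covers $X$, so its union is thick. It is also closed under finite unions and open subsets. By Lemma \ref{compactness}, each $p_j$ has an $r_j$-extension $(U_j,a^j)$ with $[U_j]\in\W$. A single pair $V,m$ witnesses that $[U_0]\cup\ldots\cup[U_k]\in\W$, and then $y\in G'_{k,m}$.

(ii) Given $j$, we take $k\ge\max(i,j)$ with $y\in G'_{k,h(k)}$. Then $p_j$ has an $r_j$-extension $(U,a)$ with $\{y\}\times[U]\sub G_{k,h(k)}$, and so $[U]\sub O(\bG,h,y,i)$.
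\end{proof}

\begin{proof}[Proof of Theorem \ref{menger}]
Let $\{L_\alpha:\alpha<\co\}$ list the thin sets, and let $\{A_\alpha:\alpha<\co\}$ list the closed subsets of $Z$ which are not thin. Let $\{\bG^\alpha:\alpha<\co\}$ list all arrays on the finite powers of $Z$. We denote by $\mathfrak G_\alpha$ the smallest family of arrays which contains $\bG^\alpha$ and is closed under the operation $\bG\mapsto\bG'$ and under taking preimages by the maps
\begin{equation}\label{maps}
Z^l\ni(z_1,\ldots,z_l)\mapsto(z_{\tau(1)},\ldots,z_{\tau(n)})\in Z^n,
\end{equation}
where $\tau:\{1,\ldots,n\}\to\{1,\ldots,l\}$. Each $\mathfrak G_\alpha$ is countable.

By induction on $\alpha<\co$, we choose first $x_\alpha\in A_\alpha$ and then $h_\alpha\in\baire$, subject to the following conditions.
\begin{enumerate}[{(M}1)]
\item $x_\alpha\notin L_\beta\cup\pi^{-1}(\pi(x_\beta))$ for $\beta<\alpha$.
\item $x_\alpha$ belongs to every thick set of the form $O(\bG,h_\beta,y,i)$, where $\beta<\alpha$, $\bG\in\mathfrak G_\beta$ is an array on some $Z^{n+1}$, $y\in\{x_\gamma:\gamma<\alpha\}^n$ and $i\in\NN$.
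\item If $\bG\in\mathfrak G_\alpha$ is an array on $Z^n$ and $y\in D(\bG)\cap\{x_\gamma:\gamma\le\alpha\}^n$, then $y\in G_{k,h_\alpha(k)}$ for infinitely many $k$.
\end{enumerate}
Conditions (M1) and (M2) require $x_\alpha$ to avoid fewer than $\co$ thin sets. Their traces on the set $A_\alpha^*$ from Lemma \ref{kernel} are nowhere dense in it, so $\covM=\co$ allows us to find $x_\alpha$ in $A_\alpha^*$. For (M3), it is enough that $h_\alpha$ exceeds infinitely often each of the functions $k\mapsto\min\{m:y\in G_{k,m}\}$, and there are fewer than $\co=\de$ of them.

Let $X=\{x_\alpha:\alpha<\co\}$. Since $X$ meets every $A_\alpha$, it satisfies \eqref{Xa}. By (M1), $|X\cap L_\beta|<\co$ for each $\beta$, so \eqref{Xb} holds as well. Only these two properties were used in the proof of Theorem \ref{main} to show that $X$ is a $\Cf$-space and not a $C$-space.

\smallskip

Turning to the Menger property, let us fix $\beta<\co$. We shall prove by induction on $n$ that
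\begin{equation}\label{powers}
\begin{aligned}
&\mbox{if $\bG\in\mathfrak G_\beta$ is an array on $Z^n$ with $X^n\sub D(\bG)$, then each}\\
&\mbox{point of $X^n$ lies in $G_{k,h_\beta(k)}$ for infinitely many $k$.}
\end{aligned}
\end{equation}
For $n=0$ this follows from (M3). Assume \eqref{powers} for $n$, let $\bG\in\mathfrak G_\beta$ be an array on $Z^{n+1}$ with $X^{n+1}\sub D(\bG)$, and let $x\in X^{n+1}$.

If two coordinates of $x$ coincide, then $x$ is the image of a point of $X^n$ under a map of the form \eqref{maps}, and we apply the inductive assumption to the preimage of $\bG$. Otherwise, replacing $\bG$ by its preimage under a permutation of coordinates, we can assume that $x=(y,x_\alpha)$, where $y\in\{x_\gamma:\gamma<\alpha\}^n$. If $\alpha\le\beta$, the assertion follows from (M3).

So let $\alpha>\beta$. By Lemma \ref{arrays}(i) and the inductive assumption, $y\in G'_{k,h_\beta(k)}$ for infinitely many $k$. By Lemma \ref{arrays}(ii), all the sets $O(\bG,h_\beta,y,i)$ are thick, and by (M2) they contain $x_\alpha$. This means that $x\in G_{k,h_\beta(k)}$ for infinitely many $k$, which completes the proof of \eqref{powers}.

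\smallskip

Finally, let $\G_0,\G_1,\ldots$ be covers of $X^n$ by open subsets of $Z^n$. We may assume that they are countable, and we let $G_{k,m}$ be the union of the first $m$ members of $\G_k$. The resulting array is $\bG^\beta$ for some $\beta$, and its domain contains $X^n$. By \eqref{powers}, the sets $G_{k,h_\beta(k)}$, $k\in\NN$, cover $X^n$. Hence $X^n$ is a Menger space.
\end{proof}

\begin{thebibliography}{MPZ}

\bibitem[AG]{AG} D.~F.~Addis, J.~H.~Gresham, \textit{A class of infinite-dimensional spaces. Part I: Dimension theory and Alexandroff's problem}, Fund. Math. \textbf{101} (1978), 195--205.

\bibitem[Ba]{Ba} L.~Babinkostova, \textit{Selective screenability and the Hurewicz property}, arXiv:0711.1516.

\bibitem[Bl]{Bl} A.~Blass, \textit{Combinatorial cardinal characteristics of the continuum}, in \textit{Handbook of Set Theory}, Springer, 2010, 395--489.

\bibitem[Bo1]{Bo1} P.~Borst, \textit{Some remarks concerning $C$-spaces}, Topology Appl. \textbf{154} (2007), 665--674.

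\bibitem[Bo2]{Bo2} P.~Borst, \textit{A weakly infinite-dimensional compactum not having property $C$}, preprint.

\bibitem[ES]{ES} S.~Eilenberg, N.~Steenrod, \textit{Foundations of Algebraic Topology}, Princeton University Press, 1952.

\bibitem[En]{En} R.~Engelking, \textit{Theory of Dimensions, Finite and Infinite}, Heldermann Verlag, 1995.

\bibitem[Fe]{Fe} V.~V.~Fedorchuk, \textit{Weakly infinite-dimensional spaces}, Russian Math. Surveys \textbf{62} (2007), 323--374.

\bibitem[FM]{FM} D.~H.~Fremlin, A.~W.~Miller, \textit{On some properties of Hurewicz, Menger, and Rothberger}, Fund. Math. \textbf{129} (1988), 17--33.

\bibitem[Ha]{Ha} W.~E.~Haver, \textit{A covering property for metric spaces}, in \textit{Topology Conference}, Lecture Notes in Math. 375, Springer, 1974, 108--113.

\bibitem[Hi]{Hi} A.~Hilgers, \textit{Bemerkung zur Dimensionstheorie}, Fund. Math. \textbf{28} (1937), 303--304.

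\bibitem[Ke]{Ke} A.~S.~Kechris, \textit{Classical Descriptive Set Theory}, Graduate Texts in Math. 156, Springer, 1995.

\bibitem[MPZ]{MPZ} W.~Marciszewski, R.~Pol, P.~Zakrzewski, \textit{On Sierpi\'nski sets, Hurewicz spaces and Hilgers functions}, arXiv preprint, March 2025.

\bibitem[Mi]{Mi} E.~Michael, \textit{Paracompactness and the Lindel\"of property in finite and countable Cartesian products}, Compositio Math. \textbf{23} (1971), 199--214.

\bibitem[EP]{EP} E.~Pol, \textit{A weakly infinite-dimensional space whose product with the irrationals is strongly infinite-dimensional}, Proc. Amer. Math. Soc. \textbf{98} (1986), 349--352.

\bibitem[PP1]{PP1} E.~Pol, R.~Pol, \textit{A metric space with the Haver property whose square fails this property}, Proc. Amer. Math. Soc. \textbf{137} (2009), 745--750.

\bibitem[PP2]{PP2} E.~Pol, R.~Pol, \textit{On metric spaces with the Haver property which are Menger spaces}, Topology Appl. \textbf{157} (2010), 1495--1505.

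\bibitem[Sc]{Sc} L.~Schwartz, \textit{Unstable Modules over the Steenrod Algebra and Sullivan's Fixed Point Set Conjecture}, University of Chicago Press, 1994.

\bibitem[Se]{Se} G.~Segal, \textit{Classifying spaces and spectral sequences}, Publ. Math. IH\'ES \textbf{34} (1968), 105--112.

\bibitem[Sp]{Sp} E.~H.~Spanier, \textit{Algebraic Topology}, McGraw-Hill, 1966.

\bibitem[SE]{SE} N.~E.~Steenrod, D.~B.~A.~Epstein, \textit{Cohomology Operations}, Ann. of Math. Studies 50, Princeton University Press, 1962.

\end{thebibliography}

\end{document}
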